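\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\subo}{_{\bar 0}}
\newcommand{\subuno}{_{\bar 1}}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Inder}{Inder}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ad}{ad}
\newcommand{\oDer}{\overline{\Der}}

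\begin{document}

\title[Derivations and forms of Cheng-Kac superalgebras]{Derivations, automorphisms and forms of the Cheng-Kac Jordan superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The derivations of the Cheng-Kac Jordan superalgebra $JCK(Z,\delta)$ are
determined for any unital commutative associative superalgebra $Z$ and any even
derivation $\delta$, over any commutative ring containing $\frac12$. They always
form a Tits-Kantor-Koecher superalgebra, built on the Kantor double of vector
type of $(Z,-\delta)$. This removes the three restrictions in a theorem of
Barreiro, Elduque and Mart\'{\i}nez. The change of sign is shown to be
unavoidable over every field in which $-1$ is not a square. The result holds too
for the twisted Cheng-Kac superalgebras and for their quaternionic forms. All the
isomorphisms between these superalgebras are found, and the finite dimensional
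central simple forms are classified over any field of characteristic not $2$.
\end{abstract}

\maketitle

\section{Introduction}

The exceptional superconformal algebra $CK_6$ was discovered in \cite{CK97} and
\cite{GLS01}. Mart\'{\i}nez and Zelmanov \cite{MZ01} placed it in a family. They
attached a Jordan superalgebra $J=JCK(Z,\delta)$ to each commutative associative
superalgebra $Z$ with an even derivation $\delta$, and its Tits-Kantor-Koecher
superalgebra is the Cheng-Kac Lie superalgebra $CK(Z,\delta)$.

The whole family is needed in practice. Arbitrary pairs $(Z,\delta)$ occur in the
study of Lie superalgebras graded by $P(3)$ \cite{MZ03}, and in the recent work
\cite{MZZ26}. There are also twisted Cheng-Kac superalgebras, due to Zhelyabin
\cite{Zhe13}, which appear in the conjectural list of simple Jordan superalgebras
in \cite{SZ26}.

Barreiro, Elduque and Mart\'{\i}nez \cite[Theorem 7.1]{BEM11} proved that
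$\Der(J)$ and $\Inder(J)$ are themselves Tits-Kantor-Koecher superalgebras, built
on the subalgebra $K=Z\oplus Zx$ of $J$. They work over a field $\bF$ of
characteristic not $2$ and assume that $Z$ has no odd part, that $Z\delta(Z)=Z$,
and that $-1$ is a square in $\bF$. To our knowledge this is the most general
result so far on these derivations.

The three assumptions will be dropped here, and $\bF$ will be any commutative
ring containing $\frac12$. We allow twisted superalgebras, and we allow any
quaternion algebra $H$ in place of the split one which underlies $JCK(Z,\delta)$.
The main result (Theorem \ref{th:main}) is an explicit isomorphism
\[
\Der(J)\cong\calT_H\bigl(K^-,\oDer(K)\bigr).
\]
Here $\calT_H$ is the construction of Tits \cite{Tits62} based on the pure
quaternions, $\oDer(K)$ consists of the derivations of $K$ that preserve $Z$, and
$K^-$ is obtained from $K$ by changing $\delta$ to $-\delta$. The inner
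derivations are identified too. In the untwisted case they correspond to
$\calT_H(K^-,\Inder(K))$ if and only if $Z\delta(Z)=Z$. The sign cannot be
omitted: the statement in \cite{BEM11} holds for all its pairs $(Z,\delta)$ only
if $-1$ is a square in $\bF$ (Proposition \ref{pr:sign}).

Instead of the $S_4$-symmetry used in \cite{BEM11}, we look at what a map does to
the three standard pure quaternions inside $J$. The same method gives all the
isomorphisms between Cheng-Kac superalgebras (Theorem \ref{th:iso}), and then the
finite dimensional central simple forms over any field of characteristic not $2$
(Theorem \ref{th:forms}). The main result applies to all these forms. It does not
apply to all infinite dimensional forms, and Example \ref{ex:real} shows that no
result of this kind can.

Under the first two assumptions above, the decomposition of $\Der(J)$ in Section
\ref{se:der}, with the derivations $\tilde d$ and $\tilde\eta_n$, is already in
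\cite[\S 4]{BEM11}. The speciality of $JCK(Z,\delta)$ is due to \cite{MSZ01}.
Automorphisms and forms have been studied for the linearly compact simple Lie
superalgebras in \cite{CaK06}, and for Kac's Jordan superalgebra in \cite{CDE17}.

\section{Preliminaries}

Unless otherwise stated, $\bF$ is a unital commutative ring containing $\frac12$.
The parity of a homogeneous element $a$ is written $\bar a$. Isomorphisms are
even, and derivations are $\bF$-linear and taken in the super sense. In a Jordan
superalgebra, $L_a$ is the multiplication by $a$, and the inner derivations are
the linear combinations of the maps $D(a,b)=L_aL_b-(-1)^{\bar a\bar b}L_bL_a$.

Let $H=(\alpha_1,\alpha_2)$ be a quaternion algebra over $\bF$, with
$\alpha_1,\alpha_2\in\bF^\times$. It has a basis $1,w_1,w_2,w_3$ with
$w_3=w_1w_2=-w_2w_1$ and $w_i^2=\alpha_i$, where $\alpha_3=-\alpha_1\alpha_2$.
Let $V$ be the span of the $w_i$. For $u,v\in V$ write $uv=\form uv+u\times v$,
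with $\form uv\in\bF$ and $u\times v\in V$. Then $w_i\times w_j$ is a unit
multiple of $w_k$ if $\{i,j,k\}=\{1,2,3\}$, and
\begin{equation}\label{eq:cross}
u\times(v\times t)=\form uv t-\form ut v .
\end{equation}
In particular $(V,\times)$ is a Lie algebra. The letters $u,v,w,t$ will denote
elements of $V$.

Let $A$ be a unital commutative associative superalgebra, with an even derivation
$\delta\colon f\mapsto f'$. Define $JCK_H(A,\delta)$ as the free $A$-module with
even basis elements $1,w_1,w_2,w_3$ and odd basis elements $x,x_1,x_2,x_3$. For
$y=\sum f_iw_i\in AV$, put $x_y=\sum f_ix_i$ and $y'=\sum f_i'w_i$. The product
is supercommutative, the elements of $A=A1$ multiply by the module action, and
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & gv & gx & gx_v\\ \hline
fu & \form uv fg & f'g\,x_u & fg\,x_{u\times v}\\ \hline
fx & & (-1)^{\bar g}(f'g-fg') & -(-1)^{\bar g}fg\,v\\ \hline
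fx_u & & (-1)^{\bar g}fg\,u & 0
\end{array}
\end{equation}
For $H=(1,1)\cong\Mat_2(\bF)$ this is $JCK(A,\delta)$. The table in
\cite[\S 2]{BEM11} is recovered by changing the signs of $w_3$ and $x_3$.

\begin{remark}\label{re:signs}
If $\Lambda$ is a Grassmann algebra with $\delta(\Lambda)=0$, then
$JCK_H(\Lambda\otimes A,\delta)=\Lambda\otimes JCK_H(A,\delta)$. An odd
coefficient becomes even when it is multiplied by a new generator of $\Lambda$.
Hence a multilinear identity that obeys the usual rule of signs holds for all
$A$ as soon as it holds, for all $A$, with even coefficients.
\end{remark}

Let $A[\tau]$ be the algebra of differential operators, with $\tau f=f\tau+f'$.
Consider the associative superalgebra
$B=A[\tau]\otimes H\otimes\Mat_{1\vert1}(\bF)$, in which $e_{12}$ and $e_{21}$
are odd. Put $s=e_{22}-e_{11}$ and $E_f=2f\tau+f'$.

\begin{proposition}\label{pr:special}
The assignment
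\[
f\mapsto f,\qquad fu\mapsto fus,\qquad fx\mapsto 2fe_{12}-E_fe_{21},\qquad
fx_u\mapsto fue_{21}
\]
embeds $JCK_H(A,\delta)$ in $B$, endowed with the product
$\frac12(ab+(-1)^{\bar a\bar b}ba)$. Hence $JCK_H(A,\delta)$ is a special Jordan
superalgebra.
\end{proposition}
\begin{proof}
The map is clearly one-to-one. For even $f,g$, the table follows from
$se_{21}=e_{21}=-e_{21}s$ and $e_{12}s=e_{12}=-se_{12}$, together with
\begin{gather*}
fE_g+E_gf=2E_{fg},\qquad E_gf-fE_g=2f'g,\\
gE_f-fE_g=E_gf-E_fg=f'g-fg'.
\end{gather*}
Now use Remark \ref{re:signs}.
\end{proof}

To include the twisted superalgebras, let $Z$ be a unital subsuperalgebra of $A$,
and let $M,N$ be graded $Z$-submodules of $A$ such that
\begin{equation}\label{eq:datum}
MN=Z,\qquad m'l-ml'\in Z\quad\text{for all } m,l\in M.
\end{equation}
For $f\in Z$ and $m,l\in M$, the element $f'ml=(fm)'l-fml'-f(m'l-ml')$ lies in
$Z$. Multiplying by $N$ we get $\delta(Z)M\subseteq N$. Therefore
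\[
J=JCK_H(Z,M,\delta)=Z\oplus ZV\oplus Mx\oplus Nx_V\qquad\text{and}\qquad
K=Z\oplus Mx
\]
are subalgebras of $JCK_H(A,\delta)$, where $Nx_V=\bigoplus_i Nx_i$. This
notation is kept throughout the paper.

The \emph{untwisted} case is $Z=M=N=A$. If $A=A_{(0)}\oplus A_{(1)}$ is a further
$\bZ_2$-grading, preserved by $\delta$ and with $A_{(1)}^2=A_{(0)}$, then
$Z=A_{(0)}$ and $M=N=A_{(1)}$ give a twisted Cheng-Kac superalgebra as in
\cite{SZ26}.

\begin{proposition}\label{pr:easy}
The following properties hold.
\begin{enumerate}
\item Any $Z$-linear map $\lambda\colon M\to Z$ (that is,
$\lambda(mf)=\lambda(m)f$) is the left multiplication by a unique element of $N$.
In particular, no nonzero element of $Nx_V$ annihilates $Mx$.
\item The eight summands $Z$, $Zw_i$, $Mx$, $Nx_i$ are the components of a
$\bZ_2^3$-grading of $J$. They are also the common eigenspaces of the operators
$P_i=\alpha_i^{-1}L_{w_i}^2$, $i=1,2,3$.
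\item $\alpha_3^{-1}L_{w_1}L_{w_2}L_{w_3}$ is the projection $\pi$ onto $Nx_2$.
\item For $f\in Z$ and $p,q\in Mx$, we have
$((fu)p)q=\bigl((fp)q-f(pq)\bigr)u$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $1=\sum m_kn_k$, with $m_k\in M$ and $n_k\in N$ of the same parity. A
product of two odd elements is nilpotent, so the terms with even factors add up
to a unit of $Z$. Hence we may take all the $m_k$ and $n_k$ even. Then
$\lambda(m)=\bigl(\sum\lambda(m_k)n_k\bigr)m$, and $nM=0$ forces $n=0$. This
proves (1).

The rest is read off from \eqref{eq:table}. In (2), $w_1$, $w_2$ and $x$ have
independent degrees, $\deg w_3=\deg w_1+\deg w_2$ and
$\deg x_i=\deg w_i+\deg x$. The operator $P_i$ is the identity on $Z$, $Zw_i$ and
$Nx_j$ for $j\neq i$, and is zero on the other summands. In (3),
$w_1\times(w_2\times(w_3\times w_2))=\alpha_3w_2$, and the other summands are
annihilated. In (4), both sides equal $(-1)^{\bar l}f'ml\,u$ for $p=mx$ and
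$q=lx$.
\end{proof}

\section{The superalgebra $\oDer(K)$}

Let $\oDer(K)$ be the Lie superalgebra of those derivations of $K$ that preserve
$Z$. Let $\frd^+$ be the subalgebra of those that preserve both $Z$ and $Mx$. For
$n\in N$, define $\eta_n$ by
\[
\eta_n(Z)=0,\qquad \eta_n(mx)=(-1)^{\bar m}nm .
\]
Finally, let $K^-$ be the superalgebra defined like $K$, but with $-\delta$ in
place of $\delta$. Its product $\circ$ differs from that of $K$ only in that
$p\circ q=-pq$ for $p,q\in Mx$.

\begin{proposition}\label{pr:DerK}
We have $\oDer(K)=\frd^+\oplus\eta_N$ and
$\Inder(K)=D(Mx,Mx)\oplus\eta_{\delta(Z)M}$, where $\delta(Z)M$ denotes the span
of the products. These two superalgebras are the same for $K$ and for $K^-$, and
the inner derivations of $K^-$ are given by $D^-(a,b)=-D(a,b)$.
\end{proposition}
\begin{proof}
With even coefficients, $\eta_n(mx)(lx)-(mx)\eta_n(lx)=0$, and it follows that
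$\eta_n$ is a derivation. The decomposition $K=Z\oplus Mx$ is a grading, so any
$d\in\oDer(K)$ is the sum of an element of $\frd^+$ and a derivation $e$ with
$e(Z)=0$ and $e(Mx)\subseteq Z$. The map $m\mapsto(-1)^{\bar m}e(mx)$ is
$Z$-linear, so $e=\eta_n$ for some $n\in N$ by Proposition \ref{pr:easy}(1).

The table gives $D(Z,Z)=0$, $D(Mx,Mx)\subseteq\frd^+$ and
$D(f,mx)=\eta_{f'm}$. Neither $\frd^+$ nor $\eta_N$ depends on the sign of
$\delta$. Also, $D(a,b)(c)=0$ unless at least two of the arguments are in $Mx$,
and in that case each of its terms involves exactly one product of two elements
of $Mx$. Hence $D^-=-D$.
\end{proof}

For $Z$ even and untwisted, $\oDer(K)$ is thus the superalgebra with the same
name in \cite{BEM11}. We will mark with a dagger the objects attached to a second
Cheng-Kac superalgebra.

\begin{proposition}\label{pr:extension}
\begin{enumerate}
\item Restriction to $K$ is a bijection from the set of derivations of $J$ that
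annihilate $V$ onto $\frd^+$. Its inverse will be written $d\mapsto\tilde d$.
\item Let $H^\dagger=H$. Restriction is a bijection from the set of isomorphisms
$J^\dagger\to J$ that fix $w_1,w_2,w_3$ onto the set of isomorphisms
$\varphi\colon K^\dagger\to K$ with $\varphi(Z^\dagger)=Z$ and
$\varphi(M^\dagger x)=Mx$. Its inverse will be written
$\varphi\mapsto\tilde\varphi$.
\end{enumerate}
\end{proposition}
\begin{proof}
A derivation $\partial$ with $\partial(V)=0$ commutes with each $L_{w_i}$, so it
preserves the eight summands and $\partial\vert_K\in\frd^+$. If also
$\partial(K)=0$, then $\partial(ZV)=0$. Then $\partial(y)p=\partial(yp)=0$ for
$y\in Nx_V$ and $p\in Mx$, and $\partial=0$ by Proposition \ref{pr:easy}(1).

Conversely, let $d\in\frd^+$ be homogeneous, with $d(f)=\mu(f)$ and
$d(mx)=\nu(m)x$. Then $\nu(mf)=\nu(m)f+(-1)^{\bar d\bar m}m\mu(f)$. For $n\in N$,
the map $m\mapsto\mu(nm)-(-1)^{\bar d\bar n}n\nu(m)$ is therefore $Z$-linear. So
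there is a unique $\nu^\vee(n)\in N$ with
\begin{equation}\label{eq:dual}
\mu(nm)=\nu^\vee(n)m+(-1)^{\bar d\bar n}n\nu(m)\qquad\text{for all }m\in M.
\end{equation}
Uniqueness gives $\nu^\vee(fn)=\mu(f)n+(-1)^{\bar d\bar f}f\nu^\vee(n)$. Extend
$d$ by $\tilde d(fu)=\mu(f)u$ and $\tilde d(nx_u)=\nu^\vee(n)x_u$. The Leibniz
rule holds on $(Nx_V)(Mx)$ by \eqref{eq:dual}, and it is now immediate for all
the other products except $(fu)p$, with $p\in Mx$. For these, the difference of
the two sides of the rule lies in $Nx_V$. Applying $\tilde d$ to the identity in
Proposition \ref{pr:easy}(4) shows that this difference annihilates $Mx$, so it
is zero.

The proof of (2) is the same. If $\varphi(f)=\mu(f)$ and $\varphi(mx)=\nu(m)x$,
the equation $\mu(nm)=\nu^\vee(n)\nu(m)$ takes the place of \eqref{eq:dual}.
\end{proof}

\begin{example}\label{ex:untwisted}
In the untwisted case, an element $d\in\frd^+$ is given by
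$\mu=d\vert_Z\in\Der(Z)$ and an element $a\in Z$, with $d(fx)=(\mu(f)+af)x$. Put
$\rho=[\mu,\delta]-2a\delta$. The Leibniz rule on $(fx)(gx)$ says, for even $d$,
that $\rho(f)g=f\rho(g)$, and this means $\rho=0$. Odd $d$ are reduced to even
ones as in Remark \ref{re:signs}. Hence
\[
\frd^+\cong\{(\mu,a)\in\Der(Z)\times Z:[\mu,\delta]=2a\delta\}.
\]
Moreover $D(fx,gx)=(-1)^{\bar g}D(fgx,x)$, and $D(fx,x)$ corresponds to the pair
$(-2f\delta,f')$.
\end{example}

\section{Derivations of the Cheng-Kac Jordan superalgebras}\label{se:der}

\subsection{Some inner derivations}
Define $\Psi\colon V\otimes K\to\Inder(J)$, and $\tilde\eta_n\in\Inder(J)$ for
$n\in N$, by
\begin{equation}\label{eq:Psi}
\Psi\bigl((v\times w)\otimes f\bigr)=D(v,fw),\qquad \Psi(u\otimes p)=D(p,u),\qquad
D(u,nx_v)=\form uv\tilde\eta_n,
\end{equation}
for $f\in Z$ and $p\in Mx$. These maps are well defined, because $V\times V$
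spans $V$ and because \eqref{eq:cross} and \eqref{eq:table} give the following
values, for even coefficients:
\begin{equation}\label{eq:action}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 & g & gt & gx & gx_t\\ \hline
\Psi(u\otimes f) & 0 & fg\,u\times t & f'g\,x_u & fg\,x_{u\times t}\\ \hline
\tilde\eta_n & 0 & -ng\,x_t & ng & 0
\end{array}
\end{equation}
For instance, $D(v,fw)(gt)=fg(\form wt v-\form vt w)=fg\,(v\times w)\times t$,
and $D(u,nx_v)(gt)=ng\,(x_{u\times(t\times v)}-\form ut x_v)=-\form uv ng\,x_t$.

By Remark \ref{re:signs}, for coefficients of any parity we have
$\tilde\eta_n\vert_K=\eta_n$ and
\begin{equation}\label{eq:onV}
\Psi(u\otimes f)(t)=f\,u\times t,\qquad \Psi(u\otimes p)(t)=\form ut p,\qquad
\tilde\eta_n(t)=-nx_t .
\end{equation}

\subsection{Arbitrary derivations}
Let $\partial$ be a derivation of $J$, and write
\[
\partial(w_i)=a_i+b_i+p_i+x_{c_i},\qquad
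a_i\in Z,\ b_i\in ZV,\ p_i\in Mx,\ c_i\in NV.
\]
In $J$ the product of $w_i$ and $w_j$ is a scalar, so
$w_i\partial(w_j)+w_j\partial(w_i)=0$. This amounts to
\[
a_jw_i+a_iw_j=0,\qquad \form{w_i}{b_j}+\form{w_j}{b_i}=0,\qquad
w_i\times c_j+w_j\times c_i=0,
\]
for all $i,j$. The first equation gives $a_i=0$. The second says that
$w_i\mapsto b_i$ is skew, so $b_i=b\times w_i$ for a unique $b\in ZV=V\otimes Z$.
The third, with $i=j$, gives $c_i=n_iw_i$ with $n_i\in N$. With $i\ne j$ it then
gives $n_1=n_2=n_3=:n$. By \eqref{eq:onV}, the derivation
\[
\partial-\Psi(b)-\sum_{i=1}^3\alpha_i^{-1}\Psi(w_i\otimes p_i)+\tilde\eta_n
\]
annihilates $V$, and no other choice of $b$, $p_i$ and $n$ has this property. By
Proposition \ref{pr:extension} it equals $\tilde d$ for a unique $d\in\frd^+$.

\subsection{Inner derivations}
The $\bZ_2^3$-grading of $J$ induces gradings on $\Der(J)$ and $\Inder(J)$. The
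derivations $\Psi(w_i\otimes f)$, $\Psi(w_i\otimes p)$ and $\tilde\eta_n$ have
the degrees of $w_i$, $x_i$ and $x$. Hence the neutral component of $\Der(J)$ is
$\{\tilde d:d\in\frd^+\}$, and the other components consist of inner derivations.

The neutral component of $\Inder(J)$ is spanned by the $D(a,b)$ with $a$ and $b$
in the same summand, and these are determined by their restrictions to $K$. The
restriction is zero if the summand is $Z$, $Zw_i$ or $Nx_i$, because
$(Zw_i)(Nx_i)=(Nx_i)(Nx_i)=0$ and $Z\oplus Zw_i$ is associative. Only $D(Mx,Mx)$
is left.

\medskip

Extend $\Psi$ to $\oDer(K)$ by $\Psi(d+\eta_n)=\tilde d+\tilde\eta_n$, for
$d\in\frd^+$ and $n\in N$. We have proved the following result.

\begin{proposition}\label{pr:DerJ}
The map $\Psi\colon(V\otimes K)\oplus\oDer(K)\to\Der(J)$ is an even linear
bijection. It takes $(V\otimes K)\oplus(\Inder(K)+\eta_N)$ onto $\Inder(J)$. A
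derivation of $J$ that annihilates $K$ and $V$ is zero.
\end{proposition}

Example \ref{ex:untwisted} now gives the outer derivations and the dimensions.
Recall that $CK(Z,\delta)$ is the direct sum of $\Inder(J)$ and three copies of
$J$.

\begin{corollary}\label{co:dim}
For $J=JCK_H(Z,\delta)$,
\[
\Der(J)/\Inder(J)\cong
\{(\mu,a):[\mu,\delta]=2a\delta\}\big/\{(-2f\delta,f'):f\in Z\}.
\]
If $\bF$ is a field, $\dim Z$ is finite and $C=\{f\in Z:f'=0,\ f\delta=0\}$, then
$\dim\Inder(J)=8\dim Z-\dim C$ and $\dim CK(Z,\delta)=32\dim Z-\dim C$.
\end{corollary}

\begin{example}
Let $Z=\bF$ be a field and $\delta=0$. Then $\dim\Der(J)=8$, $\dim\Inder(J)=7$
and $\dim CK(Z,\delta)=31$. Here $\Inder(K)=0$, so the Tits-Kantor-Koecher
superalgebra of $K$ has dimension $6$ and is not isomorphic to $\Inder(J)$.
\end{example}

\section{Isomorphisms and automorphisms}

A \emph{frame} in $J$ is a triple of even elements $W_1,W_2,W_3$ with $W_iW_j=0$
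for $i\neq j$ and $W_i^2=\beta_i\in\bF^\times$. We first construct the
isomorphisms that correspond to the derivations $\Psi(u\otimes f)$.

\begin{lemma}\label{le:gauge}
Let $\gamma\colon Z\subo\otimes H^\dagger\to Z\subo\otimes H$ be an isomorphism
of $Z\subo$-algebras. There is an element $c\in A\subo V$ such that
\[
f\mapsto f,\qquad fu\mapsto f\gamma(u),\qquad mx\mapsto mx+x_{mc},\qquad
nx_u\mapsto nx_{\gamma(u)}
\]
is an isomorphism
$\hat\gamma\colon JCK_{H^\dagger}(Z,M,\delta)\to JCK_H(Z,M,\delta)$.
\end{lemma}
\begin{proof}
The elements $Y_i=\gamma(w_i^\dagger)$ are invertible and anticommute, so they
have trace zero. They form an orthogonal basis of $Z\subo V$, with
$Y_i^2=\beta_i\in\bF^\times$, and $\gamma$ preserves $\form{\,}{\,}$ and
$\times$. Since $\form{Y_i}{Y_j}'=0$, the map $Y_i\mapsto Y_i'$ is skew. So
$Y_i'=c\times Y_i$ for some $c\in A\subo V$. By \eqref{eq:cross},
$c=-\frac12\sum\beta_i^{-1}Y_i\times Y_i'$, and hence $Mc\subseteq NV$.

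Thus $\hat\gamma$ is well defined, and it is clearly bijective. We have
\begin{gather*}
\bigl(f\gamma(u)\bigr)(mx+x_{mc})
=f'm\,x_{\gamma(u)}+fm\,x_{c\times\gamma(u)+\gamma(u)\times c}=f'm\,x_{\gamma(u)},\\
(mx+x_{mc})(lx+x_{lc})=(mx)(lx)-(-1)^{\bar l}ml\,c+(-1)^{\bar l}ml\,c=(mx)(lx).
\end{gather*}
The other products are preserved for obvious reasons.
\end{proof}

Identify $J$ with its image in $B$ (Proposition \ref{pr:special}). If
$T\in J\subo$ and $T^2=\beta\in\bF^\times$, the conjugation by $T$ in $B$
restricts to the automorphism $2\beta^{-1}L_T^2-1$ of $J$. We call it a
\emph{reflection}. The next proof uses the classical device of conjugating two
nearby involutions by their normalized sum.

\begin{lemma}\label{le:frames}
Any frame in $J$ is taken into $Z\subo V$ by a product of six reflections. If
$A\subuno=0$, any frame lies in $ZV$.
\end{lemma}
\begin{proof}
Let $\frb=A\subuno B$, which is an ideal of $B$. We claim that it is nil. Take
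$b=\sum_{k=1}^r\xi_kb_k$, with $\xi_k\in A\subuno$ and $b_k$ of degree at most
$e$ in $\tau$. Then $b^n$ is a sum of multiples of products of $n$ elements
$\delta^j(\xi_k)$, whose orders $j$ add up to at most $ne$. Such a product is
zero unless the pairs $(j,k)$ are distinct. But if $n\geq 2r(2e+1)$, at least
half of any $n$ distinct pairs have $j\geq 2e+1$. Hence $b^n=0$. It follows that
$(1+\nu)^{-1/2}$ makes sense for $\nu\in\frb$, as a polynomial in $\nu$ with
coefficients in $\bZ[\frac12]$.

Let $W_1,W_2,W_3$ be a frame. Modulo $\frb$ we have $W_i\equiv a_i+y_i$, with
$a_i\in Z\subo$ and $y_i\in Z\subo V$. The $(2,2)$ entries of the $W_i$ are
invertible anticommuting elements of $(A/A\subuno A)\otimes H$, so they have
trace zero and $a_i\equiv0$. This proves the last assertion. In general, the Gram
matrix of the $y_i$ is congruent to $\mathrm{diag}(\beta_1,\beta_2,\beta_3)$.
The Gram-Schmidt process, with the square roots above, then gives a frame
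$Y_1,Y_2,Y_3$ in $Z\subo V$ with $Y_i\equiv W_i$ and $Y_i^2=\beta_i$.

Now let $S,Y\in J\subo$ satisfy $S\equiv Y$ and $S^2=Y^2=\beta\in\bF^\times$. In
$B$ we have $(S+Y)^2=4\beta-(S-Y)^2=4\beta(1+\nu)$, where $\nu\in\frb$ commutes
with $S$ and $Y$. The element $T=\frac12(S+Y)(1+\nu)^{-1/2}$ is a combination of
odd powers of $S+Y$, so it lies in $J\subo$. It satisfies $T^2=\beta$,
$T\equiv Y$ and $TS=YT$. The conjugation by $YT$ is thus a product of two
reflections which takes $S$ to $Y$. It is the identity modulo $\frb$, and it
fixes every element that anticommutes with both $S$ and $Y$.

Apply this to $W_1$ and $Y_1$, then to the image of $W_2$ and $Y_2$, and finally
to the image of $W_3$ and $Y_3$. Each step fixes the $Y_i$ already reached.
\end{proof}

\begin{theorem}\label{th:iso}
Let $J=JCK_H(Z,M,\delta)$ and
$J^\dagger=JCK_{H^\dagger}(Z^\dagger,M^\dagger,\delta^\dagger)$. The isomorphisms
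$J^\dagger\to J$ are exactly the maps $\theta\hat\gamma\tilde\varphi$, where
\begin{itemize}
\item $\varphi\colon K^\dagger\to K$ is an isomorphism with
$\varphi(Z^\dagger)=Z$ and $\varphi(M^\dagger x)=Mx$,
\item $\gamma\colon Z\subo\otimes H^\dagger\to Z\subo\otimes H$ is an isomorphism
of $Z\subo$-algebras,
\item $\theta$ is a product of reflections of $J$.
\end{itemize}
If $A\subuno=0$, one may take $\theta=1$.
\end{theorem}
\begin{proof}
Let $\psi\colon J^\dagger\to J$ be an isomorphism. By Lemma \ref{le:frames} we
may assume that the frame $W_i=\psi(w_i^\dagger)$ lies in $Z\subo V$. It is then
an orthogonal basis of $Z\subo V$. In $Z\subo\otimes H$, the product $W_1W_2$ is
orthogonal to $W_1$ and $W_2$ and has the same square as $W_3$. So
$W_1W_2=\epsilon W_3$ with $\epsilon\in Z\subo$ and $\epsilon^2=1$.

Let $\gamma$ be the isomorphism with $\gamma(w_i^\dagger)=W_i$ for $i=1,2$, and
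replace $\psi$ by $\hat\gamma^{-1}\psi$. Now $H=H^\dagger$, $\psi$ fixes $w_1$
and $w_2$, and $\psi(w_3)=\epsilon w_3$. From $\epsilon^2=1$ we get
$\epsilon'=0$, so $L_{\epsilon w_3}=\epsilon L_{w_3}$. Proposition
\ref{pr:easy}(3) gives $\psi\pi^\dagger\psi^{-1}=\epsilon\pi$, and this operator
must be idempotent. Hence $(\epsilon-1)N=0$ and $\epsilon=1$. Proposition
\ref{pr:extension}(2) finishes the proof.
\end{proof}

\begin{corollary}\label{co:iso}
\begin{enumerate}
\item $JCK_{H^\dagger}(Z^\dagger,\delta^\dagger)\cong JCK_H(Z,\delta)$ if and
only if $Z\subo\otimes H^\dagger\cong Z\subo\otimes H$ over $Z\subo$, and there
are an isomorphism $\mu\colon Z^\dagger\to Z$ and a unit $a\in Z\subo$ with
$\mu\delta^\dagger\mu^{-1}=a^2\delta$.
\item If $A\subuno=0$, then $\Aut(J)\cong\Aut_Z(Z\otimes H)\rtimes\Aut(K)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1), the map $\varphi$ has the form $f\mapsto\mu(f)$, $fx\mapsto\mu(f)ax$,
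with $a$ an even unit. It is multiplicative if and only if
$\mu\delta^\dagger=a^2\delta\mu$.

In (2), every automorphism is of the form $\hat\gamma\tilde\varphi$. So it
preserves $Z$ and $Nx_V$, and it induces $\varphi$ on
$Z\oplus J\subuno/Nx_V\cong K$. We obtain a homomorphism $\Aut(J)\to\Aut(K)$ with
section $\varphi\mapsto\tilde\varphi$. Its kernel consists of the $\hat\gamma$,
and restriction to $J\subo$ identifies it with $\Aut_Z(Z\otimes H)$.
\end{proof}

\section{Forms}

In this section $\bF$ is a field, with algebraic closure $\Omega$. A finite
dimensional superalgebra $J$ is said to be \emph{central simple of Cheng-Kac
type} if $J\otimes\Omega$ is simple and isomorphic to some $JCK(A,\delta_0)$ over
$\Omega$.

A $\delta_0$-invariant graded ideal of $A$ generates a proper ideal of
$JCK(A,\delta_0)$ whenever it is proper. The ideal generated by $A\subuno$, and
those generated by idempotents, are invariant. So in this situation $A$ is even
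and local.

\begin{theorem}\label{th:forms}
Any finite dimensional central simple Jordan superalgebra of Cheng-Kac type over
$\bF$ is isomorphic to $JCK_H(Z,\delta)$, for a quaternion algebra $H$ over $\bF$
and a commutative associative algebra $Z$ with a derivation $\delta$. The algebra
$H$ is unique up to isomorphism. The pair $(Z,\delta)$ is unique up to
isomorphism and multiplication of $\delta$ by the square of a unit.
\end{theorem}
\begin{proof}
Identify $J\otimes\Omega$ with $JCK(A,\delta_0)$. In its even part, $A$ is the
center and $AV$ is the span of the associators. So $A=Z\otimes\Omega$ and
$AV=U\otimes\Omega$ for subspaces $Z,U\subseteq J\subo$. The algebra $Z$ is
local, and $J$ is a $Z$-module. A $Z$-module that becomes free of finite rank
over $A$ is projective, and hence free. So $U$ is free of rank $3$. The product
is a unimodular symmetric bilinear form on $U$, which therefore has an orthogonal
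basis $Y_1,Y_2,Y_3$.

Any unit $z\in Z$ is a scalar times a square. Indeed, write $z=\lambda(1+\nu)$
with $\lambda\in\Omega$ and $\nu$ nilpotent. In characteristic $0$, $\lambda$ is
the trace of $z$ on $Z$ divided by $\dim Z$, so $\lambda\in\bF$, and $1+\nu$ is a
square in $Z$. In characteristic $p$, we have $z^q\in Z\cap\Omega=\bF$ for a
large power $q$ of $p$, and $z=z^q(z^{(1-q)/2})^2$. Thus we may assume that
$Y_i^2=\beta_i\in\bF^\times$.

In $A\otimes\Mat_2(\Omega)$ we have $Y_1Y_2=\kappa Y_3$, with
$\kappa^2=-\beta_1\beta_2/\beta_3$. Since $A$ is local, $\kappa\in\Omega$. Let
$H=(\beta_1,\beta_2)$. By Lemma \ref{le:gauge} we can identify $J\otimes\Omega$
with $JCK_{H\otimes\Omega}(A,\delta_0)$ so that $w_1=Y_1$, $w_2=Y_2$ and
$w_3=\kappa Y_3$. The operators $P_i=\beta_i^{-1}L_{Y_i}^2$ are defined over
$\bF$, and hence so are the eight summands and the projection $\pi$. As
$L_{Y_1}L_{Y_2}L_{Y_3}=\kappa^{-1}\alpha_3\pi$, we get $\kappa\in\bF$, and
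$w_i\in J$ for all $i$.

The $Z$-module $J\cap Ax$ is free on a generator $y=ax$, with $a\in A^\times$.
The derivation $\delta=a^2\delta_0$ preserves $Z$, since $\delta(f)=(fy)y$.
Multiplication by $y$ is a bijection $Ax_i\to Aw_i$ defined over $\bF$, and it
takes $y_i=a^{-1}x_i$ to $w_i$. So $y_i\in J$. The elements $1,w_i,y,y_i$ form a
$Z$-basis of $J$ with the table \eqref{eq:table} for $\delta$.

Uniqueness follows from Corollary \ref{co:iso}(1). The residue field $E$ of $Z$
is purely inseparable over $\bF$, hence of odd degree. By Springer's theorem on
odd degree extensions, applied to the norm forms,
$E\otimes H\cong E\otimes H^\dagger$ implies $H\cong H^\dagger$.
\end{proof}

\section{Derivations and the Tits-Kantor-Koecher construction}

Let $\bF$ be again any commutative ring containing $\frac12$. Let $S$ be a Jordan
superalgebra and $\frd$ a subalgebra of $\Der(S)$ that contains $\Inder(S)$.
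Following Tits \cite{Tits62}, let $\calT_H(S,\frd)=(V\otimes S)\oplus\frd$, where
$\frd$ is a subalgebra and the superanticommutative bracket satisfies
\[
[d,u\otimes a]=u\otimes d(a),\qquad
[u\otimes a,v\otimes b]=(u\times v)\otimes ab+\form uv D(a,b).
\]
Write $\calT_H(S)$ if $\frd=\Inder(S)$. For $H=(-1,-1)$ we have
$V\cong\mathfrak{so}_3$, and this is the superalgebra $\calT(S,\frd)$ of
\cite[\S 7]{BEM11}. For split $H$ we have $V\cong\mathfrak{sl}_2$, and this is
the usual $3$-graded Tits-Kantor-Koecher superalgebra.

\begin{theorem}\label{th:main}
Let $J=JCK_H(Z,M,\delta)$ be any Cheng-Kac Jordan superalgebra, twisted or not,
over a commutative ring containing $\frac12$. Then $\Psi$ gives isomorphisms of
Lie superalgebras
\[
\calT_H\bigl(K^-,\oDer(K)\bigr)\cong\Der(J),\qquad
\calT_H\bigl(K^-,\Inder(K)+\eta_N\bigr)\cong\Inder(J).
\]
It takes $\calT_H(K^-)$ onto $\Inder(J)$ if and only if $\delta(Z)M=N$. In the
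untwisted case this condition is $Z\delta(Z)=Z$.
\end{theorem}
\begin{proof}
By Propositions \ref{pr:DerK} and \ref{pr:DerJ}, it is enough to show that $\Psi$
preserves brackets. We use repeatedly that a derivation of $J$ is determined by
its values on $K$ and $V$, and that
\begin{equation}\label{eq:ideal}
[\partial,D(a,b)]=D(\partial a,b)+(-1)^{\bar\partial\bar a}D(a,\partial b).
\end{equation}

For $d\in\frd^+$, \eqref{eq:Psi} and \eqref{eq:ideal} give
$[\tilde d,\tilde\eta_n]=\tilde\eta_{\nu^\vee(n)}$, and \eqref{eq:action} gives
$\tilde\eta_n\tilde\eta_l=0$. So $\Psi(\oDer(K))$ is a subalgebra. Restriction to
$K$ inverts $\Psi$ on it, and hence $\Psi$ is a homomorphism on $\oDer(K)$. Since
$\tilde d(V)=0$, the same two equations give
$[\tilde d,\Psi(u\otimes a)]=\Psi(u\otimes d(a))$ for $a\in K$.

For $a,b\in K$, the inner derivation $D(a,b)$ of $J$ is the image under $\Psi$ of
its restriction to $K$. Indeed, $D(Z,Z)=0$, $D(Mx,Mx)$ annihilates $V$, and
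$D(f,mx)(t)=-f'm\,x_t$, so that $D(f,mx)=\tilde\eta_{f'm}$. As $D^-=-D$, it
remains to prove that
\begin{align}
[\tilde\eta_n,\Psi(u\otimes a)]&=\Psi\bigl(u\otimes\eta_n(a)\bigr),\label{eq:A}\\
[\Psi(u\otimes a),\Psi(v\otimes b)]&=\Psi\bigl((u\times v)\otimes(a\circ b)\bigr)
-\form uv D(a,b).\label{eq:B}
\end{align}
These are restrictions to $J$ of identities in $JCK_H(A,\delta)$. By Remark
\ref{re:signs} we may assume that $Z=M=N=A$ and that all coefficients are even.

If $a\in A$, then \eqref{eq:action} shows that both sides of \eqref{eq:A} are
zero. If $a=gx$, then \eqref{eq:ideal} and $D(A,V)=0$ give
$[\tilde\eta_n,D(gx,u)]=D(gx,nx_u)$. This derivation annihilates $A$, and
\[
t\mapsto ng\,u\times t,\qquad
hx\mapsto\bigl((nh)'g+n(g'h-gh')\bigr)x_u=(ng)'h\,x_u .
\]
So it is $\Psi(u\otimes ng)$, and \eqref{eq:A} holds.

For \eqref{eq:B} there are three cases. If $a=f$ and $b=g$ are in $A$, then by
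\eqref{eq:action} the left side annihilates $A$, and
\[
t\mapsto fg\,(u\times v)\times t,\qquad hx\mapsto(fg'+f'g)h\,x_{u\times v}.
\]
So it is $\Psi((u\times v)\otimes fg)$.

Let $a=f$ and $b=gx$. The identity $D(ft,gx)+D(t(gx),f)+D(fgx,t)=0$ holds in any
Jordan superalgebra, and here it reads $D(gx,ft)=D(fgx,t)$. Hence
\[
\begin{split}
[\Psi(u\otimes f),D(gx,v)]&=D(f'g\,x_u,v)+D(gx,f\,u\times v)\\
&=-\form uv\tilde\eta_{f'g}+D(fgx,u\times v)\\
&=-\form uv D(f,gx)+\Psi\bigl((u\times v)\otimes fgx\bigr).
\end{split}
\]

Finally, let $a=fx$ and $b=gx$, and put $h=(fx)(gx)=-a\circ b$. The odd
derivation $D(fx,u)$ takes $gx$ to $-hu$ and $v$ to $\form uv fx$. Hence
\[
\begin{split}
[D(fx,u),D(gx,v)]&=-D(hu,v)-\form uv D(gx,fx)\\
&=-\Psi\bigl((u\times v)\otimes h\bigr)-\form uv D(fx,gx),
\end{split}
\]
as required.
\end{proof}

If $-1\in\bF^2$, then $(-1,-1)\cong(1,1)$, and $x\mapsto\sqrt{-1}\,x$ gives an
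isomorphism $K^-\cong K$. So Theorem \ref{th:main} contains
\cite[Theorem 7.1]{BEM11}. Together with Theorem \ref{th:forms} it also gives the
next result.

\begin{corollary}\label{co:forms}
Let $J$ be a finite dimensional central simple Jordan superalgebra of Cheng-Kac
type over any field of characteristic not $2$. Then
$\Der(J)\cong\calT_H(K^-,\oDer(K))$, for a quaternion algebra $H$ and a Kantor
double of vector type $K$ that are determined by $J$.
\end{corollary}

We finish by showing that neither the sign in Theorem \ref{th:main} nor the
finiteness in Corollary \ref{co:forms} can be removed.

\begin{proposition}\label{pr:sign}
Let $\bF$ be a field of characteristic not $2$ in which $-1$ is not a square.
There are a field extension $Z$ of $\bF$ and a derivation $\delta\neq0$ of $Z$
such that, for $J=JCK(Z,\delta)$, we have $\oDer(K)=\Inder(K)$ and
$\Der(J)=\Inder(J)\not\cong\calT_H(K)$ for every quaternion algebra $H$.
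\end{proposition}
\begin{proof}
Over any field there is a smooth projective geometrically integral curve with no
nontrivial automorphisms \cite{Poo00}. Let $Z$ be the function field of such a
curve, and let $\delta\ne0$ be a derivation of $Z$. Then $-1$ is not a square in
$Z$, and $\Der(Z)=Z\delta$. By Example \ref{ex:untwisted},
$\frd^+=D(Zx,Zx)\cong Z\delta$. So $\oDer(K)=\Inder(K)$, and
$\Der(J)=\Inder(J)\cong\calT_{(1,1)}(K^-)$.

Let $\frg=\calT_H(K^\epsilon)$, where $\epsilon=\pm1$ and $K^+=K$. We show that
$\frg$ determines $\epsilon$. The ideal $I=V\otimes Z$ of $\frg\subo$ is simple
and has trivial centralizer, so it is the only minimal ideal. Its centroid is
$Z$, and the action of $\frg\subo$ on this centroid identifies $\frg\subo/I$ with
$Z\delta$. As $Z$ has no nontrivial automorphisms over $\bF$, an isomorphism
between two of these superalgebras is $Z$-linear on $I$ and induces the identity
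on $Z\delta$.

The centralizer of $I$ in $\frg\subuno$ is $\eta_Z$, and
$\frg\subuno/\eta_Z\cong V\otimes Zx$ is the adjoint module for $I$. So the
isomorphism is $Z$-linear on this quotient too. Since
$[\eta_Z,\frg\subuno]\subseteq I$, the bracket induces a $Z$-bilinear form on the
quotient, with values in $Z\delta$:
\[
(u\otimes fx,\,v\otimes gx)\mapsto-2\epsilon\form uv fg\,\delta .
\]
This form is preserved by the isomorphism. Its determinant is
$(-2\epsilon)^3\alpha_1\alpha_2\alpha_3=8\epsilon(\alpha_1\alpha_2)^2$, which is
$2\epsilon$ modulo squares, whatever $H$ is. As $-1\notin Z^2$, the two values of
$\epsilon$ give nonisomorphic superalgebras.
\end{proof}

\begin{example}\label{ex:real}
Let $A=\bC(z)$ and $\delta=d/dz$. In $\Mat_2(A)$ take
$r=\left(\begin{smallmatrix}0&z\\1&0\end{smallmatrix}\right)$ and
$h=\mathrm{diag}(1,-1)$, and let $\gamma$ be the conjugation by $r$. By Corollary
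\ref{co:iso}(2), $\hat\gamma$ is an automorphism of order $2$ of $JCK(A,\delta)$,
and it commutes with complex conjugation. Their composition $\sigma$ fixes a real
form $J$ of $JCK(A,\delta)$. The space $U=(AV)^\sigma$ has the orthogonal
$\bR(z)$-basis $r$, $\sqrt{-1}\,h$, $\sqrt{-1}\,hr$, with squares $z$, $-1$, $z$.

We claim that $\Der(J)$ is not isomorphic to $\calT_{H^\dagger}(S,\frd)$ for any
real quaternion algebra $H^\dagger$, unital Jordan superalgebra $S$ and
subalgebra $\frd$. Otherwise, let $X_i\in\Der(J)$ correspond to
$w_i^\dagger\otimes1$, so that $(\ad X_i)^3=\alpha_i^\dagger\ad X_i$. Apply
Theorem \ref{th:main} to $\Der(J)\otimes\bC=\Der(JCK(A,\delta))$ and write
$X_i=\Psi(y_i)+\tilde d_i$, with $y_i\in AV$ and $d_i\vert_A=f_i\delta$.

On $\Psi(AV)\cong AV$, $\ad X_i$ is the differential operator
$y\mapsto f_iy'+y_i\times y$. Comparing the terms of order $3$ in the cubic
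relation we get $f_i=0$, and so $d_i=0$. As $X_i$ preserves $J$, we have
$y_i\times U\subseteq U$, and hence $y_i\in U$. Then $w_i^\dagger\mapsto y_i$ is
a nonzero homomorphism, and so an isomorphism, between the three dimensional
simple Lie algebras $\bR(z)\otimes V^\dagger$ and $U$. By \eqref{eq:cross} their
Killing forms are $2\form{\,}{\,}$. So the diagonal form $\langle z,-1,z\rangle$
would be isometric over $\bR(z)$ to a form with real coefficients. This is
impossible, because its signature depends on the ordering of $\bR(z)$.
\end{example}

\begin{thebibliography}{MZZ26}

\bibitem[BEM11]{BEM11} E.~Barreiro, A.~Elduque and C.~Mart\'{\i}nez,
\emph{Derivations of the Cheng-Kac Jordan superalgebras}, J. Algebra
\textbf{338} (2011), 144--156; arXiv:1101.0485.

\bibitem[CaK06]{CaK06} N.~Cantarini and V.G.~Kac, \emph{Automorphisms and forms
of simple infinite-dimensional linearly compact Lie superalgebras},
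arXiv:math/0601292.

\bibitem[CK97]{CK97} S.-J.~Cheng and V.G.~Kac, \emph{A new $N=6$ superconformal
algebra}, Comm. Math. Phys. \textbf{186} (1997), 219--231.

\bibitem[CDE17]{CDE17} A.S.~C\'ordova-Mart\'{\i}nez, A.~Darehgazani and
A.~Elduque, \emph{On Kac's Jordan superalgebra}, arXiv:1701.06798.

\bibitem[GLS01]{GLS01} P.~Grozman, D.~Leites and I.~Shchepochkina, \emph{Lie
superalgebras of string theories}, Acta Math. Vietnam. \textbf{26} (2001),
27--63.

\bibitem[MSZ01]{MSZ01} C.~Mart\'{\i}nez, I.~Shestakov and E.~Zelmanov,
\emph{Jordan superalgebras defined by brackets}, J. London Math. Soc. (2)
\textbf{64} (2001), 357--368.

\bibitem[MZ01]{MZ01} C.~Mart\'{\i}nez and E.~Zelmanov, \emph{Simple
finite-dimensional Jordan superalgebras of prime characteristic}, J. Algebra
\textbf{236} (2001), 575--629.

\bibitem[MZ03]{MZ03} C.~Mart\'{\i}nez and E.~Zelmanov, \emph{Lie superalgebras
graded by $P(n)$ and $Q(n)$}, Proc. Natl. Acad. Sci. USA \textbf{100} (2003),
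8130--8137.

\bibitem[MZZ26]{MZZ26} C.~Mart\'{\i}nez, E.~Zelmanov and Z.~Zhang,
\emph{Superconformal algebras over arbitrary rings of coefficients},
arXiv:2607.10821.

\bibitem[Poo00]{Poo00} B.~Poonen, \emph{Varieties without extra automorphisms I:
curves}, Math. Res. Lett. \textbf{7} (2000), 67--76.

\bibitem[SZ26]{SZ26} I.~Shestakov and E.~Zelmanov, \emph{Simple unital Jordan
superalgebras}, arXiv:2606.08354.

\bibitem[Tits62]{Tits62} J.~Tits, \emph{Une classe d'alg\`ebres de Lie en
relation avec les alg\`ebres de Jordan}, Indag. Math. \textbf{24} (1962),
530--535.

\bibitem[Zhe13]{Zhe13} V.N.~Zhelyabin, \emph{New examples of simple Jordan
superalgebras over an arbitrary field of characteristic zero}, St. Petersburg
Math. J. \textbf{24} (2013), 591--600.

\end{thebibliography}

\end{document}
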